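\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Matching Queues with Reneging: a Short Proof of the Product Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Castro, Nazerzadeh and Yan found the steady state distribution of the FCFS N-system matching queue with reneging, both when only supply waits and when both sides wait. We give a short, self-contained proof of the two results. With the queue length frozen, the number of units of known type is a one-dimensional chain whose invariant weights do not depend on that length. This reduces the equilibrium equations to those of a birth-and-death process.
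\end{abstract}

\section{Introduction}\label{sec:intro}

We study a market with two types of supply and two types of demand, which arrive in independent Poisson streams. \emph{Flexible} supply arrives at rate $\lambda_1>0$ and can serve any demand. \emph{Inflexible} supply arrives at rate $\lambda_2>0$ and can serve only type 2 demand. Demand of types 1 and 2 arrives at rates $\mu_1>0$ and $\mu_2>0$. Matching is first come, first served (FCFS): an arrival takes the oldest compatible unit that is waiting. Unmatched supply waits, and each waiting unit reneges independently at rate $\theta_s$. Unmatched demand is lost in the \emph{one-sided} system. In the \emph{two-sided} system it waits too, and reneges at rate $\theta_d$. \citet{CNY} introduced this model, with ride-sharing among its applications, and proved that both systems have product form steady state probabilities.

Our contribution is a simpler proof of their two theorems. The state of the supply queue consists of its length $N$ and the number $m$ of units at its head that are known to be inflexible. Call each demand arrival or reneging event an \emph{attempt} to remove a unit. We use three observations.
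\begin{enumerate}
\item The total rate of attempts depends on $N$ and not on $m$.
\item An attempt fails to remove a unit exactly when it leaves $m=N$.
\item An attempt lowers $m$ by at most one, and the rates at which $m$ crosses a given level do not depend on $N$.
\end{enumerate}
By the third observation, one sequence of weights for $m$ is preserved by attempts at every queue length. By the first two, the flow into each state is then the same as if attempts never changed $m$, in which case $N$ would be a birth-and-death process. This settles all the equilibrium equations together, including those on the boundary.

\paragraph{Related work} Three lines of work are close to this paper.

\medskip\noindent
\textbf{The N-system.} The division of the queue into known and unknown parts goes back to \citet{AFM} and \citet{VAW}. The proof of \citet{CNY} postulates a solution $f(m)g(N)$. It finds $f$ from a partial balance condition suggested by the case without reneging, finds $g$ from the boundary equations, and checks the remaining equations by substitution. The factorization and the partial balance condition, which is \eqref{eq:cut} below, are theirs. What is new here is that this condition is the cut equation of a one-dimensional chain. This explains where it comes from and makes the substitutions unnecessary. They also reduce the two-sided system to the one-sided one, and Section~\ref{sec:two} recasts that reduction as a rerouting of flows.

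\medskip\noindent
\textbf{Order independent queues.} A more general approach records the whole sequence of waiting types. Its law follows from the product form of \citet{BKK}, which is proved by induction on the length of the sequence, with a sum over the positions from which a unit can leave. \citet{GR} and \citet{Comte} apply this to matching models and observe that it allows reneging. To reach the theorems below by this route, one must also sum over sequences, sum over interleavings of the two sides, and recover the law of $m$, which is not a function of the sequence. We need neither that product form nor these further steps.

\medskip\noindent
\textbf{Queues with a second coordinate.} Factorizations between a queue length and an auxiliary coordinate are studied by \citet{LT}, and by \citet{KD} for an environment that is updated at departures. Our argument is in the same spirit, although here the range of the auxiliary coordinate depends on the queue length. Balancing flows across cuts is classical; see \citet{Kelly}.

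\paragraph{Organization} Section~\ref{sec:one} treats the one-sided system and Section~\ref{sec:two} the two-sided system. Section~\ref{sec:end} concludes. The appendix contains the routine check of ergodicity and the case without reneging.

\section{One-sided System}\label{sec:one}

Write $\lambda=\lambda_1+\lambda_2$, $\mu=\mu_1+\mu_2$ and $\gamma_s=\lambda_1/\lambda$. Given weights on the states of a chain, the \emph{flow} of a transition is its rate times the weight of its origin. A state is \emph{balanced} if its inflow equals its outflow. The equilibrium equations say that every state is balanced. We count events that leave the state unchanged as transitions, which adds the same amount to both sides.

\subsection{State Space Representation}

We use the Markov chain of \citet{CNY}. The type of a supply unit is revealed only when a type 1 demand inspects it. In state $(m,n)$, the $m$ oldest units are \emph{known} to be inflexible and the other $n$ are \emph{unknown}. A type 1 demand \emph{scans} the unknown units from the oldest on, and takes the first flexible one. No other event depends on their types, so the unknown units remain independent, each flexible with probability $\gamma_s$.

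Known units leave, by reneging or by a match with type 2 demand, at total rate
\[
r_0=0,\qquad r_m=\mu_2+m\theta_s\quad(m\ge1).
\]
Supply arrivals move $(m,n)$ to $(m,n+1)$ at rate $\lambda$. All other transitions are attempts:
\begin{center}
\begin{tabular}{lll}
\hline
Attempt & Rate & New state\\
\hline
a known unit leaves & $r_m$ & $(m-1,n)$\\
an unknown unit reneges & $n\theta_s$ & $(m,n-1)$\\
type 2 demand finds no known unit & $\mu_2\mathbf 1_{\{m=0\}}$ & $(0,\max\{n-1,0\})$\\
a scan passes $k<n$ units and succeeds & $\mu_1(1-\gamma_s)^k\gamma_s$ & $(m+k,n-k-1)$\\
a scan fails & $\mu_1(1-\gamma_s)^n$ & $(m+n,0)$\\
\hline
\end{tabular}
\end{center}
At queue length $N=m+n$, these rates add up to
\[
d_N=\mu+N\theta_s .
\]
An attempt that removes a unit leaves at most $N-1$ known units, and one that removes nothing leaves $N$. Hence the number $m'$ of known units after an attempt determines the new state:
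\begin{equation}\label{eq:outcome}
\text{it is }(m',N-1-m')\text{ if }m'<N,\qquad\text{and }(N,0)\text{ if }m'=N.
\end{equation}

\subsection{The System with Frozen Queue Length}

Fix $N\ge0$. For $0\le m,m'\le N$, let $Q_N(m,m')$ be the rate of attempts in state $(m,N-m)$ that leave $m'$ known units. We regard these as the rates of a chain on $\{0,\dots,N\}$, in which every state has total rate $d_N$. One sequence of weights balances all of these chains.

\begin{proposition}\label{prop:frozen}
Define $f$ by $f(0)=1$ and
\begin{equation}\label{eq:f}
r_{m+1}f(m+1)=(1-\gamma_s)(\mu_1+r_m)f(m),\qquad m\ge0.
\end{equation}
Then $\sum_{m=0}^N f(m)Q_N(m,m')=d_Nf(m')$ for all $0\le m'\le N$.
\end{proposition}

\begin{proof}
Under the weights $f$, let $u_m$ be the flow from $\{0,\dots,m-1\}$ to $\{m,\dots,N\}$. Only scans enlarge the known part. A scan from $j<m$ leaves at least $m$ known units exactly when the units in positions $j+1,\dots,m$ are inflexible. So $u_m=\mu_1\sum_{j<m}f(j)(1-\gamma_s)^{m-j}$, that is,
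\[
u_0=0,\qquad u_{m+1}=(1-\gamma_s)\bigl(\mu_1f(m)+u_m\bigr)\quad(m<N).
\]
By \eqref{eq:f}, the sequence $r_mf(m)$ obeys the same recursion. Therefore
\begin{equation}\label{eq:cut}
u_m=r_mf(m),\qquad 0\le m\le N.
\end{equation}
The right side is the flow across the same cut in the opposite direction, because known units leave one at a time. Thus the net flow into each set $\{m,\dots,N\}$ is zero. Taking differences, every state is balanced, which is the claim.
\end{proof}

\subsection{The Product Form}

Let
\[
a_m=\prod_{i=1}^m\frac{\lambda_2}{\mu_2+i\theta_s},\qquad
g(N)=\prod_{i=1}^N\frac{\lambda}{d_i},
\]
with empty products equal to one. These are the invariant weights of two M/M/1+M queues. The following is Theorem 1 of \citet{CNY}.

\begin{theorem}\label{thm:one}
For $\theta_s>0$ the one-sided system is ergodic. Its steady state probabilities are $\pi_{m,n}=Bw_{m,n}$, where $B=\pi_{0,0}$ is the normalizing constant and
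\begin{equation}\label{eq:w}
w_{m,n}=
\begin{cases}
\displaystyle\frac{\mu_1}{\mu+m\theta_s}\,a_m\prod_{i=1}^n\frac{\lambda}{\mu+(m+i)\theta_s}, & m\ge1,\\[3ex]
\displaystyle\prod_{i=1}^n\frac{\lambda}{\mu+i\theta_s}, & m=0.
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1: the weights $f(m)g(m+n)$ balance every state.}
Fix $(m,n)$ and put $N=m+n$. The outflow is $(\lambda+d_N)f(m)g(N)$. By \eqref{eq:outcome}, the inflow has two parts.

The first comes from the attempts at length $N+1$ that leave $m$ known units. By Proposition~\ref{prop:frozen}, it equals
\begin{equation}\label{eq:above}
d_{N+1}f(m)g(N+1)=\lambda f(m)g(N).
\end{equation}
The second equals $d_Nf(m)g(N)$. Indeed, if $n\ge1$ it comes from supply arrivals and is $\lambda f(m)g(N-1)$. If $n=0$ it comes from the attempts at length $N$ that leave $m=N$ known units, and Proposition~\ref{prop:frozen} applies again. The two parts add up to the outflow.

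\smallskip
\textbf{Step 2: these weights are \eqref{eq:w}.}
Since $(1-\gamma_s)\lambda=\lambda_2$ and $d_i=\mu_1+r_i$ for $i\ge1$, equation \eqref{eq:f} gives the telescoping product
\[
f(m)g(m)=\prod_{i=1}^m\frac{\lambda_2}{r_i}\cdot\frac{\mu_1+r_{i-1}}{\mu_1+r_i}=\frac{\mu_1}{\mu_1+r_m}\,a_m .
\]
Multiplying by $g(m+n)/g(m)$ yields $w_{m,n}$. Ergodicity and normalization follow from Lemma~\ref{lem:erg} in the appendix.
\end{proof}

We record one by-product. When $m\ge1$, the attempts at length $m$ that remove nothing are the failed scans. The case $n=0$ of Step 1 therefore shows that, under the weights $w$,
\begin{equation}\label{eq:fail}
\text{the total flow of failed scans at length }m\ge1\text{ is }d_mw_{m,0}=\mu_1a_m .
\end{equation}

\section{Two-sided System}\label{sec:two}

Now unmatched demand waits. The model is invariant under the \emph{mirror} map, which exchanges supply with demand and
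\[
\lambda_1\leftrightarrow\mu_2,\qquad\lambda_2\leftrightarrow\mu_1,\qquad\theta_s\leftrightarrow\theta_d .
\]

\subsection{State Space Representation}

Besides the empty state, there are three kinds of states.
\begin{itemize}
\item[(a)] \textbf{Only supply waits.} The states are $(m,n)^L$ with $m+n\ge1$. Their transitions are those of Section~\ref{sec:one}, with one change. After a failed scan at length $i$ the demand stays, so the new state is $\langle i,1\rangle$ instead of $(i,0)^L$.
\item[(b)] \textbf{Only demand waits.} The states $(m,n)^R$ and their transitions are the mirror images of (a). Here $m$ counts the units known to be of type 1.
\item[(c)] \textbf{Both sides wait.} In state $\langle i,j\rangle$, with $i,j\ge1$, there are $i$ inflexible supply units and $j$ type 1 demand units. The count $i$ rises by one at rate $\lambda_2$ and falls by one at rate $\mu_2+i\theta_s$. The count $j$ rises by one at rate $\mu_1$ and falls by one at rate $\lambda_1+j\theta_d$. When $j$ reaches zero the new state is $(i,0)^L$, and when $i$ reaches zero it is $(j,0)^R$.
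\end{itemize}
The empty state moves to $(0,1)^L$ at rate $\lambda$ and to $(0,1)^R$ at rate $\mu$. It plays the role of $(0,0)$ in both (a) and (b).\footnote{This is the chain of \citet[Section 3]{CNY}. In their equation for $\pi^R_{m,0}$, the term $q_{m,1}$ should be read as $q_{1,m}$.}

\subsection{The Product Form}

The mirror images of $a_j$ and $w_{m,n}$ are
\[
b_j=\prod_{i=1}^j\frac{\mu_1}{\lambda_1+i\theta_d},\qquad
w^R_{m,n}=
\begin{cases}
\displaystyle\frac{\lambda_2}{\lambda+m\theta_d}\,b_m\prod_{i=1}^n\frac{\mu}{\lambda+(m+i)\theta_d}, & m\ge1,\\[3ex]
\displaystyle\prod_{i=1}^n\frac{\mu}{\lambda+i\theta_d}, & m=0.
\end{cases}
\]
The following is Theorem 2 of \citet{CNY}.

\begin{theorem}\label{thm:two}
For $\theta_s,\theta_d>0$ the two-sided system is ergodic. The steady state probabilities of $(m,n)^L$, $(m,n)^R$ and $\langle i,j\rangle$ are
\[
\pi^L_{m,n}=Bw_{m,n},\qquad \pi^R_{m,n}=Bw^R_{m,n},\qquad q_{i,j}=Ba_ib_j,
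\]
where the normalizing constant $B$ is the probability of the empty state.
\end{theorem}

\begin{proof}
Use these weights with $B=1$. By the definition of $b_j$,
\begin{equation}\label{eq:db}
\mu_1a_ib_j=\bigl(\lambda_1+(j+1)\theta_d\bigr)a_ib_{j+1},\qquad i\ge1,\ j\ge0 .
\end{equation}
For $j\ge1$, this says that the two flows between $\langle i,j\rangle$ and $\langle i,j+1\rangle$ are equal. For $j=0$, by \eqref{eq:fail}, it says that the flow of failed scans into $\langle i,1\rangle$ equals the flow from $\langle i,1\rangle$ to $(i,0)^L$. These identities and their mirror images pair off all flows into and out of each state in (c), so those states are balanced.

A state in (a) has the same inflow and outflow as in the one-sided system. The only difference is that $(i,0)^L$ receives the flow from $\langle i,1\rangle$ in place of the failed scans, and we have just seen that these are equal. So the states in (a) are balanced, and by symmetry so are those in (b).

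Finally, the empty state has outflow $\lambda+\mu$. It receives $\lambda$ from (a), by \eqref{eq:above} with $N=0$, and by symmetry $\mu$ from (b). Lemma~\ref{lem:erg} completes the proof.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

We have derived both product forms from the cut equations of a one-dimensional chain. We close with two comments on the scope of the argument.

\medskip\noindent
\textbf{State-dependent rates.} In the one-sided system, let supply arrive at rate $\lambda(N)$ when the queue length is $N$, with the same flexible fraction $\gamma_s$. Let the $k$th unit in line renege at rate $\theta^{(k)}$. Replace $m\theta_s$ by $\theta^{(1)}+\dots+\theta^{(m)}$ in $r_m$ and $d_m$, and put $g(N)=\prod_{i=1}^N\lambda(i-1)/d_i$. Proposition~\ref{prop:frozen} and Step 1 go through as before, so $f(m)g(m+n)$ still solves the equilibrium equations.

\medskip\noindent
\textbf{Type-dependent reneging and general graphs.} We used that reneging reveals nothing about types, and that the known part is described by a single number. The argument therefore does not cover the two extensions proposed by \citet{CNY}. For these, order independent queues give a product form on the larger space of sequences.

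\appendix
\section{Additional Results}

We use one textbook fact \citep[Sections 3.5 and 3.6]{Norris}. If an irreducible, non-explosive Markov chain has a positive summable solution of its equilibrium equations, then it is ergodic and the normalized solution is its unique steady state distribution.

\begin{lemma}\label{lem:erg}
Both chains are irreducible and non-explosive. If the reneging rates are positive, the weights in Theorems~\ref{thm:one} and~\ref{thm:two} are summable.
\end{lemma}

\begin{proof}
Compatible arrivals can empty the system from any state. From the empty state, $m\ge1$ supply arrivals and a failed scan lead to $(m,0)$ in the one-sided system. In the two-sided system they lead to $\langle m,1\rangle$, and a flexible arrival then leads to $(m,0)^L$. Further arrivals and the mirror map give all other states.

Each transition is a Poisson arrival or the reneging of a unit, and a unit reneges at most once. So there are finitely many transitions in bounded time.

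Summability follows from
\[
w_{m,n}\le\frac{(\lambda/\theta_s)^{m+n}}{(m+n)!},\qquad a_i\le\frac{(\lambda/\theta_s)^i}{i!}
\]
and the mirror images of these bounds.
\end{proof}

The same proof gives Proposition 1 of \citet{CNY}.

\begin{corollary}
Suppose that $\theta_s=0$, $\lambda<\mu$ and $\lambda_2<\mu_2$. Then the one-sided system is ergodic, and $\pi_{m,n}=Bw_{m,n}$ with
\[
B=\frac{(\mu-\lambda)(\mu_2-\lambda_2)}{\mu_2(\mu-\lambda_2)}.
\]
\end{corollary}

\begin{proof}
Proposition~\ref{prop:frozen} and Steps 1 and 2 hold for $\theta_s=0$. The weights are then geometric, with sum
\[
\frac{\mu}{\mu-\lambda}\left(1+\frac{\mu_1}{\mu}\cdot\frac{\lambda_2}{\mu_2-\lambda_2}\right)=\frac1B .\qedhere
\]
\end{proof}

\end{document}
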